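\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Main}{Main Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bP}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The center of parabolic category $\cO$]{Characteristic polynomials and the center of parabolic category $\cO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

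\begin{abstract}
We give a short proof of Brundan's presentation for the center of an
arbitrary integral block of parabolic category $\cO$ for
$\mathfrak{gl}_n(\C)$. The proof includes the fact that this center is a
quotient of the center of the enveloping algebra. It needs only textbook
representation theory, together with linear algebra involving the
characteristic polynomial of a matrix.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu=(\mu_i)_{i\in\Z}$ and $\nu=(\nu_i)_{i\in\Z}$ be compositions of
$n\geq 1$, that is, families of non-negative integers with sum $n$. Write
$\lambda$ for the partition transpose to $\mu$, and put
$$
\Lambda_m:=\lambda_1+\cdots+\lambda_m=\sum_j\min(m,\mu_j).
$$
Let $\underline a_1\leq\cdots\leq\underline a_n$ be the sequence in which
each integer $i$ occurs $\nu_i$ times. Split the variables $x_1,\dots,x_n$
into the sets $X_i:=\{x_k\mid \underline a_k=i\}$, and let $P_\nu$ be the
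algebra of complex polynomials that are symmetric in each $X_i$. For a finite
set $S\subset\Z$, put $X_S:=\bigcup_{i\in S}X_i$ and
$\nu_S:=\sum_{i\in S}\nu_i$. With $e_r$ and $h_r$ denoting elementary and
complete symmetric polynomials, define
$$
C^\mu_\nu:=P_\nu/I^\mu_\nu,\qquad
I^\mu_\nu:=\big(h_r(X_S)\;\big|\;S\subset\Z\text{ finite},\
r>\Lambda_{|S|}-\nu_S\big).
$$
This is the cohomology algebra of a Spaltenstein variety \cite{BO}, and of a
Springer fiber when all $\nu_i\leq1$ \cite{T}. Neither fact will be used.

Now let $\g:=\mathfrak{gl}_n(\C)$, let $\fp$ be the subalgebra of block upper
triangular matrices with block sizes $\mu$, and let $\cO^\mu$ consist of the
locally $\fp$-finite modules in the BGG category $\cO$. For a weight
$\alpha=\sum_k a_k\eps_k$, the irreducible module with highest weight
$\alpha-\rho$ is denoted $L(\alpha)$, where $\rho:=-\sum_k(k-1)\eps_k$. The
center $Z(\g)$ of $U(\g)$ has generators $z_1,\dots,z_n$ such that $z_r$ acts
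on $L(\alpha)$ by $e_r(a_1,\dots,a_n)$. Say that $\alpha$ has {\em type}
$\nu$ if its entries are a permutation of
$\underline a_1,\dots,\underline a_n$. The block $\cO^\mu_\nu$ consists of
the modules in $\cO^\mu$ whose composition factors are all of the form
$L(\alpha)$ with $\alpha$ of type $\nu$. Its center $Z(\cO^\mu_\nu)$ is the
endomorphism algebra of its identity functor. We give a new proof of the
following result of Brundan \cite{B1,B2}.

\begin{Main}
The natural map $Z(\g)\to Z(\cO^\mu_\nu)$ is surjective, and there is an
algebra isomorphism
$$
c^\mu_\nu:Z(\cO^\mu_\nu)\stackrel{\sim}{\longrightarrow}C^\mu_\nu,\qquad
z_r\mapsto e_r(x_1+\underline a_1,\dots,x_n+\underline a_n).
$$
The dimension of these algebras is the number of isomorphism classes of
irreducible modules in $\cO^\mu_\nu$.
\end{Main}

When all $\mu_i\leq 1$, this is Soergel's isomorphism
$c_\nu:Z(\cO_\nu)\to C_\nu$ between the center of a block of $\cO$ and a
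partial coinvariant algebra \cite{So}. For general $\mu$, checking on the
generators $z_r$ shows that $c_\nu$ and $c^\mu_\nu$ carry the restriction map
$Z(\cO_\nu)\to Z(\cO^\mu_\nu)$ to the quotient map $C_\nu\to C^\mu_\nu$. This
determines $c^\mu_\nu$, because the restriction map is onto. So we obtain the
theorem in the precise form given in the introduction of \cite{B2}.

For regular blocks, the description of the center was conjectured by Khovanov
\cite{Kh} and also proved by Stroppel \cite{St}. Both \cite{B2} and \cite{St}
start from Soergel's theory and from the surjectivity statement. The latter
is the subject of \cite{B1}, where it is deduced from a calculation in
degenerate cyclotomic Hecke algebras by means of higher level Schur--Weyl
duality \cite{BK}. To find the kernel, \cite{B2} then builds an action of
$\mathfrak{gl}_\infty(\C)$ on centers out of traces of translation functors,
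and combines it with structural results on the cohomology of Springer fibers.
An equivariant version of the theorem is in \cite{BLPPW}. The corresponding
statement for Hecke algebras has since been generalized to quiver Hecke
algebras and quiver varieties using current and loop algebras
\cite{SVV,W,HMSW}.

None of these results is assumed here. We use the PBW theorem, the
Harish-Chandra isomorphism, Hensel's lemma, and the basic facts about
$\cO^\mu$ recalled in \S\ref{sO}. The idea is to realize a projective
generator inside $M\otimes E$, where $M$ is a scalar parabolic Verma module
and $E$ is a sum of tensor powers of $\C^n$. An endomorphism of $M\otimes E$
has a {\em symbol}, which is determined by its value at a single nilpotent
matrix $e$. For a central endomorphism, this value is an invariant of the
centralizer of $e$. Such invariants are detected on companion matrices, where
the symbols of $z_1,\dots,z_n$ give the coordinates. This proves
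surjectivity. Deforming $M$ in one parameter then turns the relations of
$C^\mu_\nu$ into an evident divisibility of polynomials.

Several ingredients have earlier sources. The invariants of the centralizer
were determined by Panyushev, Premet and Yakimova \cite{PPY}. Lemma
\ref{slice} is the slice argument of Brown and Brundan \cite[\S4]{BB} in
matrix form, and Lemma \ref{zsym} is an analogue of their leading term
calculation in finite $W$-algebras \cite[\S3]{BB}. A filtration relating
tensor space to the centralizer appears in \cite{BK}, and \cite{B1} also
bounds a center by passing to an associated graded algebra. Symbols of this
kind are familiar for Kostant's algebras $(U(\g)\otimes\End E)^{\g}$; see
\cite{Ko,Ha}. Theorem \ref{bound} is due to Brundan and Ostrik \cite{BO}, and
we follow their induction with a short argument for the inductive step.
Deformed Verma modules are used to study centers in \cite{So,St,BLPPW}, and
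Garsia and Procesi \cite{GP} derive Tanisaki's relations from a divisibility
like ours. The contribution of this note is to apply symbols directly to
$M\otimes E$, which makes these elementary arguments sufficient for the whole
theorem. Proofs of all of them are included.

Here is the plan. After some notation in \S\ref{sP}, we bound
$\dim C^\mu_\nu$ from above in \S\ref{sC}. The linear algebra is done in
\S\ref{sI}, and is used in \S\ref{sS} to find the center of
$\End_\g(M\otimes E)$. The Main Theorem follows in \S\ref{sO}.

\section{Preliminaries}\label{sP}

Zero parts of $\mu$ play no role, so we write $\mu=(\mu_1,\dots,\mu_l)$ with
all parts positive, and $l=\lambda_1$. Cut $\{1,\dots,n\}$ into consecutive
{\em segments} of sizes $\mu_1,\dots,\mu_l$, and set $c_k:=j$ if $k$ lies in
the $j$th segment. Let $\Col^\mu_\nu$ be the set of weights of type $\nu$
whose entries decrease strictly along each segment. Such a weight amounts to
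a tuple of subsets of $\Z$ of sizes $\mu_1,\dots,\mu_l$, with each $i$
belonging to exactly $\nu_i$ of the subsets.

For $S\subset \Z$ finite, put $f_S(u):=\prod_{x\in X_S}(u-x)\in P_\nu[u]$,
and let $f_i:=f_{\{i\}}$. The non-leading coefficients of the $f_i$ freely
generate $P_\nu$. In Laurent series in $u^{-1}$ we have
\begin{equation}\label{laurent}
u^{\Lambda_{|S|}}/f_S(u)=\sum_{r\geq0}h_r(X_S)\,u^{\Lambda_{|S|}-\nu_S-r}.
\end{equation}
The generators of $I^\mu_\nu$ are the coefficients of the negative powers of
$u$ in these series. This proves the first lemma.

\begin{Lemma}\label{div}
A homomorphism from $P_\nu$ to a commutative algebra $R$ factors through
$C^\mu_\nu$ if and only if, for every $S$, the image of $f_S(u)$ divides
$u^{\Lambda_{|S|}}$ in $R[u]$.
\end{Lemma}

Write $\g=\fn^-\oplus\fl\oplus\fn$, where $\fl$ is block diagonal and
$\fp=\fl\oplus\fn$. Let $\bP\subseteq GL_n(\C)$ be the parabolic subgroup
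with Lie algebra $\fp$. Put
$$
c:=\diag(c_1,\dots,c_n),\qquad \fr:=\C c\oplus\fn,
$$
and let $t:\fr\to\C$ be the coefficient of $c$. The space $\fr$ is stable
under conjugation by $\bP$, and $t$ is invariant. Using the trace form, we
identify $S(\g)$ with the polynomial functions on $\g$.

Let $V:=\C^n$. For $k\geq 1$, let $V_k\subseteq V$ be spanned by the $k$th
standard basis vector of every segment of size at least $k$. Then
$V=\bigoplus_kV_k$ and $\dim V_k=\lambda_k$. Relabel the standard basis as
$v_1,\dots,v_n$ by listing first the vectors in $V_1$, then those in $V_2$,
and so on, each time in decreasing order of segments. Thus $v_r\in V_{d_r}$,
where
$$
d_r:=\min\{m\geq 0\mid\Lambda_m\geq r\}\qquad(0\leq r\leq n).
$$
Split the shift $v_1\mapsto v_2\mapsto\cdots\mapsto v_n\mapsto0$ as $e+y_0$.
Here $e$ preserves each $V_k$, while $y_0$ sends the last basis vector of
each $V_k$ to the first one of $V_{k+1}$ (or to zero if there is none) and
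kills the other basis vectors. So $e$ belongs to $\fn$ and has Jordan type
$\lambda$. Denote its centralizers in $\g$ and $GL_n(\C)$ by $\g_e$ and
$G_e$.

\begin{Lemma}\label{dense}
The orbit $\bP\cdot e$ is dense in $\fn$, and $G_e\subseteq\bP$. The set
$\C^\times(\bP\cdot c)$ is dense in $\fr$.
\end{Lemma}

\begin{proof}
We have
$\dim\g_e=\sum_{i,j}\min(\lambda_i,\lambda_j)=\sum_j\mu_j^2=\dim\fl$. So the
subspace $[\fp,e]$ of $\fn$ has dimension at least
$\dim\fp-\dim\fl=\dim\fn$. This forces $[\fp,e]=\fn$ and $\g_e\subseteq\fp$.
The group $G_e$ is open in $\g_e$, hence connected, so $G_e\subseteq \bP$.
The last statement holds because $[\fn,c]=\fn$.
\end{proof}

\section{The algebras $C^\mu_\nu$}\label{sC}

\begin{Theorem}\label{bound}
$\dim C^\mu_\nu\leq|\Col^\mu_\nu|$.
\end{Theorem}

\begin{proof}
We use induction on $n$, starting from $n=0$, when both sides are $1$.
Neither side depends on the order of the parts of $\mu$, so assume
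$\mu_1\geq\cdots\geq\mu_l$. Choose $i$ with $k:=\nu_i>0$, and rename the
variables so that $X_i=\{x_1,\dots,x_k\}$. Let $\bar\nu$ be $\nu$ with
$\nu_i$ replaced by zero. For $J=\{j_1<\cdots<j_k\}\subseteq\{1,\dots,l\}$,
let $\mu-J$ be obtained by subtracting $1$ from the parts indexed by $J$, and
put $x^J:=x_1^{j_1-1}\cdots x_k^{j_k-1}$. Sorting weights according to the
segments which contain $i$ gives
\begin{equation}\label{rec}
|\Col^\mu_\nu|=\sum_J|\Col^{\mu-J}_{\bar\nu}|.
\end{equation}

Write $C:=C^\mu_\nu$ and $C':=C\otimes_{P_\nu}P_{\bar\nu}[x_1,\dots,x_k]$.
Let $\fa$ be the ideal $(x_1,\dots,x_k)$ of $C'$. Antisymmetrizing in
$x_1,\dots,x_k$ and then dividing by the Vandermonde determinant defines a
surjective $C$-linear map $\partial:C'\to C$. Since $f_i(u)$ divides $u^l$ in
$C[u]$, we have $x_1^l=\cdots=x_k^l=0$ in $C'$. Hence the ideals
$\partial(\fa^m)$, $m\geq 0$, form a finite filtration of $C$. By
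antisymmetry, $\partial(\fa^m)/\partial(\fa^{m+1})$ is generated as a
$P_{\bar\nu}$-module by the $\partial(x^J)$ with $\deg x^J=m$. We will show
that
\begin{equation}\label{claim}
I^{\mu-J}_{\bar\nu}\,x^J\subseteq\fa^{m+1}\qquad\text{in $C'$, where }m=\deg x^J.
\end{equation}
This gives $\dim C\leq\sum_J\dim C^{\mu-J}_{\bar\nu}$, and the theorem
follows from \eqref{rec} by induction.

Consider the generators of $I^{\mu-J}_{\bar\nu}$ attached to a set $S$ of
size $s$. We may assume $i\notin S$, because removing $i$ from $S$ only
enlarges the list of generators. Put $q:=\lambda_{s+1}$, and let $p$ be the
number of $j\in J$ with $j>q$, that is, with $\mu_j\leq s$. Passing from
$\mu$ to $\mu-J$ lowers $\Lambda_s$ by $p$. So, by \eqref{laurent}, the
images in $C$ of these generators are the coefficients of $u^b$, $b<p$, in
$$
H(u):=u^{\Lambda_s}/f_S(u)\in C[u].
$$
There is nothing to prove if $p=0$. Otherwise let
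$\pi(u):=(u-x_{k-p+1})\cdots(u-x_k)$. Lemma \ref{div} for the set
$S\cup\{i\}$ shows that $f_i(u)$ divides $u^qH(u)$. Therefore $u^qH(u)=0$ in
$C'[u]/(\pi)$. In this ring $u$ divides $\pi(0)=\pm x_{k-p+1}\cdots x_k$, and
$\pi(0)^q$ divides $x^J$ by the choice of $p$. So $x^JH(u)=0$ in
$C'[u]/(\pi)$. In other words, $x^J$ kills the remainder of $H$ on division
by $\pi$. If $Q$ is the quotient, we get
$$
x^JH(u)=x^J\pi(u)Q(u)\equiv x^Ju^pQ(u)\pmod{\fa^{m+1}}.
$$
Comparing coefficients of $u^b$ for $b<p$ proves \eqref{claim}.
\end{proof}

\section{Invariants of the centralizer}\label{sI}

For $m\geq0$ and $0\leq r\leq n$, define elements of $\C[t,u]$ by
$$
g_m(u):=\prod_{j=1}^l(u-jt)^{\min(m,\mu_j)},\qquad
b_r(u):=u^{\Lambda_{d_r}-r}\,g_n(u)/g_{d_r}(u).
$$
The polynomial $b_r$ is homogeneous of degree $n-r$ and monic in $u$. Hence a
polynomial $F(u)$ of degree at most $n$ over a commutative $\C[t]$-algebra
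has a unique expansion
$$
F(u)=\sum_{r=0}^nF^{[r]}\,b_r(u).
$$
At $t=0$ we have $b_r=u^{n-r}$, so $F^{[r]}$ becomes an ordinary coefficient.
The $b_s$ with $s\leq\Lambda_m$ form a basis for the multiples of $g_n/g_m$
of degree at most $n$. Thus, for $r\geq1$,
\begin{equation}\label{van}
F^{[r]}=0\quad\text{whenever $g_n/g_{d_r-1}$ divides $F$.}
\end{equation}

For $1\leq r\leq n$, $x\in\fr$ and $y\in\g$, put
$$
\Delta_r(x,y):=\det(u-x-y)^{[r]},
$$
where $t=t(x)$. This is a $\bP$-invariant homogeneous polynomial of degree
$r$ on $\fr\times\g$. Let $\Phi_r(x,y)$ be its component of degree $d_r$ in
$y$, which has degree $r-d_r$ in $x$. We examine $\Phi_r$ at $x=c$ and at
$x=e$.

\begin{Lemma}\label{atc}
We have $\Delta_r(tc,y)=t^{r-d_r}\Phi_r(c,y)+(\text{lower powers of }t)$.
Moreover, $\Phi_r(c,\cdot)$ lies in $S^{d_r}(\fl)^{\fl}$.
\end{Lemma}

\begin{proof}
Expand in principal minors:
$$
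\det(u-tc-y)=\sum_{J\subseteq\{1,\dots,n\}}\det(-y_{J,J})\prod_{k\notin J}(u-c_kt).
$$
The term indexed by $J$ contributes a scalar multiple of
$t^{r-|J|}\det(y_{J,J})$ to $\Delta_r(tc,y)$. By \eqref{van}, it contributes
zero unless $J$ contains at least $d_r$ elements of some segment. In that
case $|J|\geq d_r$, with equality only if $J$ lies in a single segment. This
gives the expansion, and shows that $\Phi_r(c,y)$ depends only on the
$\fl$-component of $y$. It is $\fl$-invariant because $\fl$ centralizes $c$.
\end{proof}

For $\xi=(\xi_1,\dots,\xi_n)\in\C^n$, define $y(\xi)\in\g$ by
$y(\xi)v_r:=y_0v_r-\xi_rv_1$. Then $e+y(\xi)$ is a companion matrix, with
characteristic polynomial $u^n+\xi_1u^{n-1}+\cdots+\xi_n$. Give the variable
$\xi_r$ {\em weight} $d_r$.

\begin{Lemma}\label{slice}
Restriction of functions on $\g$ to the matrices $y(\xi)$ sends
$\Phi_r(e,\cdot)$ to $\xi_r$. It embeds $S^k(\g_e)^{G_e}$ into the space of
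homogeneous polynomials in $\xi$ of weight $k$.
\end{Lemma}

\begin{proof}
For $\zeta\in\C^\times$, the element of $G_e$ acting on each $V_k$ by
$\zeta^k$ conjugates $y(\zeta^{d_1}\xi_1,\dots,\zeta^{d_n}\xi_n)$ to
$\zeta y(\xi)$. So $G_e$-invariants of degree $k$ restrict to polynomials of
weight $k$. Also $\Delta_r(e,\zeta y(\xi))=\zeta^{d_r}\xi_r$, which gives
$\Phi_r(e,y(\xi))=\xi_r$.

It remains to prove injectivity. Elements of $S(\g_e)$ are invariant under
translation by $\g_e^\perp=[\g,e]$. So it is enough to show that the map
$$
G_e\times\C^n\times[\g,e]\to\g,\qquad(g,\xi,w)\mapsto g\,y(\xi)g^{-1}+w
$$
is dominant. The image of its differential at $(1,0,0)$ is
$$
W:=[\g_e,y_0]+\Hom(V,\C v_1)+[\g,e].
$$
We check that $W$ contains each summand $\Hom(V_i,V_j)$ of $\g$.

Commutators with $e$ slide matrix units along the diagonals of this summand.
Thus, modulo $[\g,e]$, any map $V_i\to V_j$ is congruent to
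\begin{itemize}
\item[(a)] a map $V_i\to V_j$ killing all basis vectors of $V_i$ but the last,
\end{itemize}
and is also congruent to
\begin{itemize}
\item[(b)] a map sending $V_i$ into the span of the first basis vector of $V_j$.
\end{itemize}
Suppose $i<j$. A map of kind (a) equals $ay_0$ for some $a:V_{i+1}\to V_j$
commuting with $e$. Indeed, such an $a$ can take any value on the first basis
vector, since $\lambda_{i+1}\geq\lambda_j$. Modulo $W$ we have
$ay_0\equiv y_0a\in\Hom(V_{i+1},V_{j+1})$. Repeating this, we eventually
reach zero.

Suppose $i\geq j>1$. Dually, a map of kind (b) equals $y_0a$ for some
$a:V_i\to V_{j-1}$ commuting with $e$. Indeed, the last coordinate of such an
$a$ can be any linear form on $V_i$, since $\lambda_{j-1}\geq\lambda_i$.
Modulo $W$ we have $y_0a\equiv ay_0\in\Hom(V_{i-1},V_{j-1})$. Repeating this,
we reach the case $j=1$, when the maps of kind (b) lie in $\Hom(V,\C v_1)$.
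\end{proof}

\section{Symbols}\label{sS}

Fix integers $N\geq0$ and $D\geq n$, and let
$$
E:=\bigoplus_{k=0}^DV^{\otimes k}.
$$
Write $U_0\subseteq U_1\subseteq\cdots$ for the PBW filtration of $U:=U(\g)$.
The {\em leading term} of an element of $U_k$ means its image in $S^k(\g)$.
The space $U_D$ acts faithfully on $E$. This is because the matrix
coefficients of $E$ span the polynomials of degree at most $D$ on $GL_n(\C)$,
and these realize every $D$-jet at the identity. We regard $U_D$ as a
subspace of $\End E$.

Let $y\in\fp$ act on $\C[t]$ as multiplication by $(t-N)\tr(cy)$, and put
$$
\widetilde M:=U\otimes_{U(\fp)}\C[t],\qquad M:=\widetilde M/t\widetilde M.
$$
So $M$ is the parabolic Verma module of highest weight $-N\gamma$, where
$\gamma:=\sum_kc_k\eps_k$. We study the algebras
$$
\widetilde B:=\End_{U[t]}(\widetilde M\otimes E),\qquad B:=\End_U(M\otimes E).
$$

Filter $U[t]$ by placing $\g$ and $t$ in degree one. Filter $\widetilde M$
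and $\widetilde M\otimes E$ by placing the generating subspaces $\C1$ and
$1\otimes E$ in degree zero; the $i$th piece $F_i$ of $\widetilde M\otimes E$
is then $\widetilde M_{\leq i}\otimes E$. By the PBW theorem,
$\widetilde M\otimes E$ is a free $U(\fn^-)[t]$-module on a basis of
$1\otimes E$, and
$$
\gr(\widetilde M\otimes E)=S(\fn^-)[t]\otimes E=\C[\fr]\otimes E.
$$
Here $y\in\g$ acts as multiplication by the function $x\mapsto\tr(yx)$.

Say that $\phi\in\widetilde B$ has {\em order $\leq m$} if
$\phi(F_0)\subseteq F_m$. Every $\phi$ has finite order. If $\phi$ has order
$\leq m$ then $\phi(F_i)\subseteq F_{i+m}$ for all $i$, so $\phi$ induces a
$\C[\fr]$-linear endomorphism of $\C[\fr]\otimes E$ of degree $m$. This is
its {\em symbol}, a homogeneous polynomial map of degree $m$,
$$
\sigma_m(\phi):\fr\to\End E.
$$
The symbol vanishes exactly when $\phi$ has order $\leq m-1$, and
$\sigma_{m+m'}(\phi\phi')=\sigma_m(\phi)\sigma_{m'}(\phi')$. Symbols are
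$\bP$-equivariant. Indeed, for $y\in\fp$, the operator $y-(t-N)\tr(cy)$
commutes with $\phi$, preserves each $F_i$, and induces the natural action of
$y$ on $\C[\fr]\otimes E$.

The same definitions apply to $B$, with $\fn$ in place of $\fr$. Reducing an
element of $\widetilde B$ modulo $t$ restricts its symbol from $\fr$ to
$\fn$.

The $\fn^-$-coinvariants of $\widetilde M\otimes E$ are identified with
$E[t]$. Write $\overline\phi\in(\End E)[t]$ for the action of
$\phi\in\widetilde B$ on them.

\begin{Lemma}\label{order}
An element $\phi\in\widetilde B$ has order $\leq m$ if and only if
$\overline\phi$ has degree at most $m$ in $t$. In that case,
$\sigma_m(\phi)(c)$ is the coefficient of $t^m$ in $\overline\phi$. In
particular, the homomorphism $\phi\mapsto\overline\phi$ is injective.
\end{Lemma}

\begin{proof}
Suppose $\phi$ has order $\leq m$. For $v\in E$, write
$\phi(1\otimes v)=\sum_Y Y\cdot(1\otimes\phi_Y v)$, where $Y$ runs over the
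PBW monomials of $U(\fn^-)$ and $\phi_Y\in(\End E)[t]$ has degree at most
$m-\deg Y$. Then $\overline\phi=\phi_1$. As functions on $\fr$, the elements
of $\fn^-$ vanish at $c$. So $\sigma_m(\phi)(c)$ is the coefficient of $t^m$
in $\phi_1$. If this coefficient is zero then $\sigma_m(\phi)=0$, by
homogeneity, equivariance and Lemma \ref{dense}. The order can then be
lowered, and the lemma follows.
\end{proof}

Put $z(u):=u^n-z_1u^{n-1}+\cdots+(-1)^nz_n$. Let $E'\subseteq E$ be an
irreducible $\fl$-submodule of highest weight $\beta$, and set
\begin{equation}\label{alpha}
\alpha=\sum_ka_k\eps_k:=\beta+\rho-N\gamma.
\end{equation}
On $\fn^-$-coinvariants, $Z(\g)$ acts through the Harish-Chandra homomorphism
$Z(\g)\to Z(\fl)$. The subspace $E'[t]$ of the coinvariants has
$\fl$-highest weight $\alpha+t\gamma-\rho$. Hence
\begin{equation}\label{eigen}
\overline{z(u)}\ \text{ acts on $E'[t]$ as }\ \prod_{k=1}^n(u-a_k-c_kt).
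\end{equation}

\begin{Lemma}\label{zsym}
The image of $z_r$ in $B$ has order $\leq r-d_r$. The value
$\sigma_{r-d_r}(z_r)(e)$ lies in $U_{d_r}$, and its leading term is
$(-1)^r\Phi_r(e,\cdot)$.
\end{Lemma}

\begin{proof}
Consider $\phi:=z(u)^{[r]}\in Z(\g)[t]$, which reduces to $(-1)^rz_r$ modulo
$t$. By \eqref{eigen}, $\overline\phi$ acts on $E'[t]$ as
$\Delta_r(tc,\diag(a_1,\dots,a_n))$. So Lemmas \ref{atc} and \ref{order} show
that $\phi$ has order $\leq r-d_r$, and that the value at $c$ of its symbol
$\sigma:=\sigma_{r-d_r}(\phi)$ acts on $E'$ by the scalar
$\Phi_r(c,\diag(a_1,\dots,a_n))$.

The weight $\rho-N\gamma$ differs from the half sum of the positive roots of
$\fl$ by a character of $\fl$. So the Harish-Chandra isomorphism for $\fl$
provides an element of $Z(\fl)\cap U_{d_r}$, with leading term
$\Phi_r(c,\cdot)$, which acts on every $E'$ by this scalar. This element is
therefore $\sigma(c)$.

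Both $\sigma$ and $x\mapsto\Phi_r(x,\cdot)$ are $\bP$-equivariant and
homogeneous of degree $r-d_r$. By Lemma \ref{dense}, it follows for all
$x\in\fr$ that $\sigma(x)$ lies in $U_{d_r}$ and has leading term
$\Phi_r(x,\cdot)$. Now take $x=e$.
\end{proof}

Let $K$ be the number of monomials in $\xi_1,\dots,\xi_n$ of weight at most
$D$.

\begin{Theorem}\label{center}
The map from $Z(\g)$ to the center $Z(B)$ of $B$ is surjective, and
$\dim Z(B)=K$.
\end{Theorem}

\begin{proof}
First we show that $\dim Z(B)\leq K$. The algebra $B$ contains the
projections onto the summands $M\otimes V^{\otimes k}$ and the permutations
of the factors $V$, all of order $\leq 0$. It also contains the operator
$\sum_{a,b}e_{a,b}\otimes e_{b,a}$ acting on $M$ and any one factor $V$,
where the $e_{a,b}$ are matrix units. This has order $\leq1$, and its symbol
at $x\in\fn$ is $x$ acting on that factor. If $\phi\in Z(B)$ has order
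$\leq m$, then $\sigma_m(\phi)(e)$ commutes with the values at $e$ of all
these symbols. It commutes with $G_e$ too, as $G_e\subseteq\bP$. Since
$\End(V^{\otimes k})=\g^{\otimes k}$, this means that
$$
\sigma_m(\phi)(e)\in\bigoplus_{k=0}^D\big((\g_e^{\otimes k})^{S_k}\big)^{G_e}
\cong\bigoplus_{k=0}^DS^k(\g_e)^{G_e}.
$$
The right hand side has dimension at most $K$ by Lemma \ref{slice}. Symbols
embed $\gr Z(B)$ into the space of $\bP$-equivariant polynomial maps
$\fn\to\End E$, and such a map is determined by its value at $e$ by Lemma
\ref{dense}. So $\dim Z(B)\leq K$.

Now consider the $K$ monomials $z_1^{m_1}\cdots z_n^{m_n}$ with
$k:=\sum_rm_rd_r\leq D$. By Lemma \ref{zsym}, such a monomial has order
$\leq\sum_rm_r(r-d_r)$, and the value of its symbol at $e$ is an element of
$U_k$ with leading term $\pm\prod_r\Phi_r(e,\cdot)^{m_r}$. These leading
terms restrict to $\pm\xi_1^{m_1}\cdots\xi_n^{m_n}$ by Lemma \ref{slice}. So
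the $K$ values at $e$ are linearly independent. A linear relation between the
monomials in $B$ would give a relation between these values, on taking the
terms of highest order. Thus the monomials are linearly independent, and form
a basis for $Z(B)$.
\end{proof}

\section{Category $\cO$}\label{sO}

We need three standard facts; see \cite[\S3.8 and Chapter 9]{Hu}. The
irreducible modules in $\cO^\mu_\nu$ are the $L(\alpha)$ with
$\alpha\in\Col^\mu_\nu$. A parabolic Verma module of dominant integral
highest weight is projective in $\cO^\mu$. Tensoring with a finite
dimensional $\g$-module preserves projectivity. As $-N\gamma$ is dominant,
$M\otimes E$ is projective in $\cO^\mu$.

If $\Col^\mu_\nu$ is empty then $\cO^\mu_\nu$ is zero, and so is $C^\mu_\nu$
by Theorem \ref{bound}. Assume from now on that it is non-empty.

Let $T$ be the set of all weights $\alpha$ arising from \eqref{alpha}. Their
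entries decrease strictly along each segment. The $\fl$-highest weights
$\beta$ of $E$ are the $l$-tuples of partitions of total size at most $D$
whose $j$th member has at most $\mu_j$ parts. Tuples of this shape have the
generating function
$$
\prod_{j=1}^l\prod_{k=1}^{\mu_j}(1-q^k)^{-1}=\prod_{r=1}^n(1-q^{d_r})^{-1},
$$
so $|T|=K$.

\begin{Lemma}\label{gen}
We can choose $N$ and $D$ so that every $\alpha\in\Col^\mu_\nu$ lies in $T$
and has $L(\alpha)$ as a quotient of $M\otimes E$.
\end{Lemma}

\begin{proof}
For $\alpha\in\Col^\mu_\nu$, put $\beta:=\alpha-\rho+N\gamma$. Take $N$ so
large that, for each of these finitely many $\alpha$, the entries of $\beta$
are positive and those in any segment exceed those in the earlier segments.
Let $E_\beta$ be the finite dimensional irreducible $\g$-module whose lowest
weight is the increasing rearrangement of $\beta$. It is a polynomial
representation, hence a summand of $E$ when $D$ is large. The rearrangement
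just reverses each segment, so $E_\beta/\fn E_\beta$ is the irreducible
$\fl$-module of highest weight $\beta$. Thus $\alpha\in T$. Moreover,
$M\otimes E\cong U\otimes_{U(\fp)}(\C_{-N\gamma}\otimes E)$ maps onto the
parabolic Verma module of highest weight $\alpha-\rho$, and so onto
$L(\alpha)$.
\end{proof}

With this choice, the component of $M\otimes E$ in $\cO^\mu_\nu$ is a
projective generator of the block, and the center of its endomorphism algebra
is $Z(\cO^\mu_\nu)$. So $Z(\cO^\mu_\nu)$ is the direct factor of $Z(B)$
belonging to the central character $z(u)\mapsto\prod_i(u-i)^{\nu_i}$. By
Theorem \ref{center}, it is a quotient of $Z(\g)$.

\begin{proof}[Proof of the Main Theorem]
Let $A$ be the image of $Z(\g)[t]$ in $\widetilde B$. By Lemma \ref{order}
and \eqref{eigen}, $A$ is the $\C[t]$-subalgebra of
$\prod_{\alpha\in T}\C[t]$ generated by the coefficients of
$$
z(u)=\Big(\prod_{k=1}^n(u-a_k-c_kt)\Big)_{\alpha\in T}.
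$$
The roots of the $\alpha$-coordinate determine the set of entries in each
segment, and hence determine $\alpha$. So $A$ separates the coordinates, and
is a free $\C[t]$-module of rank $|T|=K$. By Theorem \ref{center}, the
natural map $A/tA\to Z(B)$ is a surjection between spaces of dimension $K$.
It is therefore an isomorphism.

The algebra $\C[[t]]\otimes_{\C[t]}A\subseteq\prod_{\alpha\in T}\C[[t]]$ is
finite over $\C[[t]]$, so it is a product of complete local rings. Two
coordinates belong to the same factor exactly when they agree at $t=0$, that
is, when the two weights have the same type. The weights of type $\nu$ in $T$
form the set $\Col^\mu_\nu$. Let
$$
R\subseteq\prod_{\alpha\in\Col^\mu_\nu}\C[[t]]
$$
be the corresponding factor. It is free of rank $|\Col^\mu_\nu|$ over
$\C[[t]]$, and $R/tR=Z(\cO^\mu_\nu)$. In particular,
$\dim Z(\cO^\mu_\nu)=|\Col^\mu_\nu|$.

Modulo the maximal ideal of $R$ we have $z(u)\equiv\prod_i(u-i)^{\nu_i}$. By
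Hensel's lemma, $z(u)=\prod_i\tilde f_i(u-i)$ for monic polynomials
$\tilde f_i\in R[u]$ congruent to $u^{\nu_i}$. Define
$$
\psi:P_\nu\to R,\qquad f_i(u)\mapsto\tilde f_i(u).
$$
Then $\psi$ sends $\prod_k(u-x_k-\underline a_k)$ to $z(u)$. So it sends
$e_r(x_1+\underline a_1,\dots,x_n+\underline a_n)$ to $z_r$, and it induces a
surjection $P_\nu\to R/tR$.

By the uniqueness in Hensel's lemma over $\C[[t]]$, the $\alpha$-coordinate
of $\tilde f_i(u)$ is $\prod_{k:\,a_k=i}(u-c_kt)$. So for a finite set
$S\subset\Z$, the $\alpha$-coordinate of $\psi(f_S)$ is
$\prod_j(u-jt)^{m_j}$, where $m_j$ counts the entries of $\alpha$ in the
$j$th segment that lie in $S$. The entries in a segment are distinct, so
$m_j\leq\min(|S|,\mu_j)$. Thus the remainder of $g_{|S|}$ on division by the
monic polynomial $\psi(f_S)$ vanishes in every coordinate, and $\psi(f_S)$
divides $g_{|S|}$ in $R[u]$. Modulo $t$, the polynomial $g_{|S|}$ is
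$u^{\Lambda_{|S|}}$. Lemma \ref{div} now shows that $\psi$ induces a
surjection
$$
C^\mu_\nu\twoheadrightarrow R/tR=Z(\cO^\mu_\nu).
$$
By Theorem \ref{bound} it is an isomorphism, and we take $c^\mu_\nu$ to be
its inverse.
\end{proof}

\end{document}
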